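# CONVEX APPROXIMATION DOES NOT IMPLY ALGEBRAIC SUBELLIPTICITY

Claude

*Autonomous unpublished manuscript*

## 0. Introduction.

In this paper we show that the algebraic Oka principle does not follow from Runge approximation on convex sets. We exhibit smooth affine varieties $Y$ such that every holomorphic map from a compact convex set in $\mathbb C^m$ to $Y$ is a limit of polynomial maps $\mathbb C^m\to Y$, although $Y$ has no finite dominating family of algebraic sprays (Theorem 1.1). For these targets we find exactly the regular maps $X\to Y$ at which the algebraic Oka principle holds: a certain quadratic form must be isotropic over the function field of $X$ (Theorem 1.2). We also give examples with the same approximation property which carry no nonconstant algebraic sprays at all (section 6).

The problem has the following history. In 1989 M. Gromov [G] derived the Oka principle from the existence of a dominating spray on the target, and he asked whether a simple Runge property would suffice. F. Forstnerič [F1] showed that one dominating spray may be replaced by a finite dominating family. He called manifolds with such a family **subelliptic**, and he proved that algebraic sprays need only be constructed Zariski locally. In 2006 he answered Gromov's question [F2]: *a complex manifold satisfies the Oka principle if and only if holomorphic maps into it from compact convex sets can be approximated by entire maps.* Y. Kusakabe [K] later proved that it also suffices to have dominating sprays over holomorphic maps from convex sets.

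In the algebraic category the central property is algebraic subellipticity. It is equivalent to algebraic ellipticity by Kaliman and Zaidenberg [KZ], and to the algebraic homotopy Runge theorem for all affine sources by Forstnerič [F3] and Lárusson and Truong [LT]. It implies the **algebraic convex approximation property** [F3]. Whether the converse holds, that is, whether the theorem of [F2] has an algebraic counterpart, has remained open (see [F4, sect. 6]).

Recent work has greatly enlarged the known classes of targets. Rational projective manifolds are algebraically elliptic [B], and so are several nonrational families [DKZ]. Rationally connected projective manifolds are Oka [ADGWX] and satisfy algebraic approximation for maps from curves [DGX]. To our knowledge no manifold separating the two algebraic properties has been found. Oka manifolds such as $\mathbb C^*$ and abelian varieties fail both.

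We answer the question in the negative. The method comes from [F1]: one constructs many one-parameter sprays near individual points, clears their poles, and composes them. We do this over a given map $X\to Y$ instead of on $Y$ itself. The existence of sprays then becomes a question about the local rings of $X$, and its answer depends on $X$. The obstruction comes from the classical fact that anisotropic quadrics contain no affine lines, in the form due to Harder [Kn]. Anisotropy plays a related role in $\mathbb A^1$-homotopy theory; see Balwe and Sawant [BS].

All our examples are noncompact. The question for projective manifolds remains open (see the Appendix).

## 1. The results.

An *algebraic manifold* is a smooth connected complex algebraic variety. An *algebraic spray* on $Y$ is a regular map $s\colon E\to Y$ from an algebraic vector bundle over $Y$ with $s(0_y)=y$. One calls $Y$ *algebraically subelliptic* if there are finitely many algebraic sprays $s_j\colon E_j\to Y$ such that the spaces $(ds_j)_{0_y}(E_{j,y})$ span $T_yY$ for every $y\in Y$.

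**Definition 1.** An algebraic manifold $Y$ has the **algebraic convex approximation property** (aCAP) if, for every $m$, every holomorphic map to $Y$ from a neighborhood of a compact convex set $K\subset\mathbb C^m$ is a uniform limit on $K$ of regular maps $\mathbb C^m\to Y$.

**Definition 2.** Let $f\colon X\to Y$ be a regular map from an affine manifold.

A **spray over** $f$ is a regular map $F\colon X\times\mathbb C^m\to Y$ with $F(\cdot,0)=f$. It is **dominating** if $F(p,\cdot)$ is a submersion at $0$ for every $p\in X$.

The map $f$ has the **homotopy approximation property** (HAP) if the following holds. Let $K\subset X$ be compact and holomorphically convex, and let $f_t$ $(t\in[0,1])$ be a homotopy of holomorphic maps from a neighborhood of $K$ to $Y$ with $f_0=f$. Then $(p,t)\mapsto f_t(p)$ is a uniform limit on $K\times[0,1]$ of sprays $X\times\mathbb C\to Y$ over $f$.

If $Y$ is algebraically subelliptic then every such $f$ admits a dominating spray and has HAP [F3, LT].

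Let $S_n$ be the manifold of complex symmetric $n\times n$ matrices with determinant one, and set
$$
Y_n=\{(A,x,v)\in S_n\times\mathbb C\times\mathbb C^n:\ x^2+v^\top Av=1\}.\tag{1.1}
$$

**1.1 Theorem.** *For every $n\ge3$, $Y_n$ is a rational, simply connected, holomorphically elliptic affine manifold with the following properties.*

*(i) $Y_n$ has aCAP.*

*(ii) Let $X$ be an affine space of any dimension, or an affine manifold with $2^{\dim X}\le n$. Then every regular map $X\to Y_n$ admits a dominating spray and has HAP.*

*(iii) $Y_n$ is not algebraically subelliptic. If $n=2^{d+1}-1$, then both conclusions of (ii) fail for some regular map $(\mathbb C^*)^{d+1}\to Y_n$.*

Thus the characterizations of Oka manifolds in [F2] and [K] both fail in the algebraic category. They cannot be repaired by adding all smooth affine sources up to some fixed dimension: for every $d\ge1$, the algebraic Oka principle in source dimensions $\le d$ is strictly weaker than in source dimensions $\le d+1$.

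Theorem 1.1 is deduced from a criterion for individual maps. To a regular map $f=(A,x,v)\colon X\to Y_n$ we associate the quadratic form
$$
\varphi_f(\xi_0,\xi)=\xi_0^2+\xi^\top A\xi
$$
in $n+1$ variables over the ring $\mathbb C[X]$. A form is *isotropic* over a field if it has a nontrivial zero there, and *anisotropic* otherwise.

**1.2 Theorem.** *For a regular map $f\colon X\to Y_n$ $(n\ge3)$ from an affine manifold, the following are equivalent.*

*(a) There is a dominating spray over $f$.*

*(b) $f$ has HAP.*

*(c) $\varphi_f$ is isotropic over $\mathbb C(X)$.*

Approximation can fail even if one only wishes to approximate the last map of the homotopy. On $T=(\mathbb C^*)^2$ consider the holomorphic maps $f_t\colon T\to Y_3$ given by
$$
A=\operatorname{diag}\Big(z_1,z_2,\frac1{z_1z_2}\Big),\qquad x=\cos(t\sqrt{z_1}),\qquad v=\Big(\frac{\sin(t\sqrt{z_1})}{\sqrt{z_1}},0,0\Big).
$$
The map $f_0$ is regular.

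**1.3 Proposition.** *Every regular map $T\to Y_3$ homotopic to $f_0$ has constant $x$-component. In particular, $f_1$ is not a uniform limit of regular maps on $\{|z_1|=|z_2|=1\}$.*

The smallest of the manifolds (1.1) has dimension eight. Our next examples are not affine, but they are more rigid. We say that $Y$ **carries no sprays** if every regular map $F\colon U\times\mathbb C\to Y$, with $U\subset Y$ nonempty Zariski open and $F(y,0)=y$, is independent of the second variable. Every algebraic spray on such a manifold is constant on the fibers.

Let $Q=\{x_0^2+x_1^2+x_2^2+x_3^2=1\}\subset\mathbb C^4$. Let $G\cong(\mathbb Z/2)^2$ act on $Q$ by changing an even number of the signs of $x_1,x_2,x_3$. The action is free on the complement $Q^\circ$ of three conics.

**1.4 Proposition.** *The manifold $Q^\circ$ is algebraically subelliptic. The quotient $W=Q^\circ/G$ is a rational threefold which has aCAP and carries no sprays.*

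**1.5 Corollary.** *In every dimension $\ge3$ there is a rational manifold with aCAP which is not algebraically subelliptic. Algebraic subellipticity does not descend along finite unramified coverings.*

*Proof.* The manifold $W\times\mathbb C^k$ has aCAP. If it were algebraically subelliptic, Lemma 2.1 below would give a dominating spray over the inclusion of $U\times\{0\}$, where $U\subset W$ is affine and open. Its projection to $W$ would contradict Proposition 1.4. For the second statement take $Q^\circ\to W$. ♠

The same phenomenon occurs on a classical moduli space.

**1.6 Proposition.** *For $r\ge3$, the manifold $M_r$ of conjugacy classes of irreducible representations of the free group on $r$ generators in $SL_2(\mathbb C)$ is simply connected, has aCAP, and carries no sprays.*

**Outline of the paper.** Section 2 contains two lemmas on composed sprays. In section 3 we construct sprays from isotropic vectors, and in section 4 we show that anisotropy obstructs them. Theorems 1.1 and 1.2 and Proposition 1.3 are proved in section 5, and Propositions 1.4 and 1.6 in section 6. The Appendix comments on the compact case.

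## 2. Composed sprays and the Oka–Weil theorem.

Both lemmas of this section are known, and we include the short proofs. The first is the algebraic form of Lemmas 2.1 and 2.2 in [F1]. The second is a special case of Theorem 3.1 in [F3], which goes back to [G].

**2.1 Lemma.** *If $Y$ is algebraically subelliptic, then every regular map $f\colon X\to Y$ from an affine manifold admits a dominating spray.*

*Proof.* Let $s_j\colon E_j\to Y$ $(1\le j\le k)$ be a dominating family, and put $F_0=f$. Suppose that a spray $F_{j-1}\colon X\times\mathbb C^m\to Y$ over $f$ has been defined. Its domain is affine, so $F_{j-1}^*E_j$ is a quotient of a trivial bundle, say of rank $m_j$. Composing the quotient map with $s_j$ gives a spray $F_j\colon X\times\mathbb C^{m+m_j}\to Y$ over $f$.

The derivative of $F_j(p,\cdot)$ at $0$ has image $\sum_{i\le j}ds_i(E_{i,f(p)})$. Hence $F_k$ is dominating. ♠

**2.2 Lemma.** *Let $h\colon Z\to X$ be a regular submersion of affine manifolds. Let $\sigma\colon Z\times\mathbb C^m\to Z$ be a regular map such that $h(\sigma(z,\zeta))=h(z)$, $\sigma(z,0)=z$, and $\partial_\zeta\sigma(z,0)$ has image $\ker dh_z$ for all $z\in Z$.*

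*Let $K\subset X$ be compact and holomorphically convex. Let $z_t$ $(t\in[0,1])$ be a homotopy of holomorphic sections of $h$ near $K$ such that $z_0$ is a regular section on $X$. Then $(p,t)\mapsto z_t(p)$ is a uniform limit on $K\times[0,1]$ of regular maps $\Phi\colon X\times\mathbb C\to Z$ with $\Phi(\cdot,0)=z_0$.*

*Proof.* Since $Z$ is Stein, the kernel of $\partial_\zeta\sigma(\cdot,0)$ has a complementary holomorphic subbundle $N\subset Z\times\mathbb C^m$. The map $(z,\zeta)\mapsto(z,\sigma(z,\zeta))$ takes a neighborhood of the zero section of $N$ biholomorphically onto a neighborhood $\Omega$ of the diagonal in $Z\times_XZ$. Its inverse gives a holomorphic map $\lambda\colon\Omega\to\mathbb C^m$ with
$$
\sigma(z,\lambda(z,z'))=z',\qquad\lambda(z,z)=0.
$$

Choose $0=t_0<\dots<t_k=1$ so that $(z_{t_{j-1}}(p),z_t(p))\in\Omega$ for all $t\in[t_{j-1},t_j]$ and all $p$ in a fixed neighborhood of $K$. Let $c_j(t)$ be the point of $[t_{j-1},t_j]$ nearest to $t$, and put
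$$
\zeta_j(p,t)=\lambda\big(z_{t_{j-1}}(p),z_{c_j(t)}(p)\big).
$$
These maps are continuous, holomorphic in $p$, and zero at $t=0$. They satisfy
$$
z_t(p)=\sigma\big(\cdots\sigma(\sigma(z_0(p),\zeta_1(p,t)),\zeta_2(p,t))\cdots,\zeta_k(p,t)\big).\tag{2.1}
$$

Approximate $\zeta_j$ by a Bernstein polynomial in $t$. Then approximate the coefficients on $K$ by regular maps, using the Oka–Weil theorem. This gives regular maps $X\times\mathbb C\to\mathbb C^m$ which vanish at $t=0$ and approximate $\zeta_j$ on $K\times[0,1]$. Substituting them in (2.1) gives $\Phi$. ♠

## 3. Sprays from isotropic vectors.

We shall use the following theorem of Panin [P]: *Let $R$ be a regular local ring containing $\mathbb Q$. If a nondegenerate quadratic form over $R$ is isotropic over the fraction field, then it has a zero in $R$ which is nonzero modulo the maximal ideal.*

Fix a regular map $f=(A,x,v)\colon X\to Y_n$ from an affine manifold, and write $\varphi=\varphi_f$. Let $b$ be the symmetric bilinear form with $b(w,w)=\varphi(w)$, and let $\varphi_p$ be the value of $\varphi$ at $p\in X$. For vectors $a,c$ define
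$$
(a\wedge c)(w)=b(w,a)c-b(w,c)a.
$$
This identifies the second exterior power with the Lie algebra $\mathfrak{so}(\varphi)$ of skew endomorphisms. For skew $M$ we have
$$
[M,a\wedge c]=Ma\wedge c+a\wedge Mc.\tag{3.1}
$$

**3.1 Lemma.** *If $\varphi$ is isotropic over $\mathbb C(X)$, there are nilpotent matrices $N_1,\dots,N_k\in\mathfrak{so}(\varphi)$ with entries in $\mathbb C[X]$ whose values span $\mathfrak{so}(\varphi_p)$ at every point $p\in X$.*

*Proof.* Fix $p$, and let $R$ be the algebraic local ring of $X$ at $p$. Let $\mathfrak n\subset\mathfrak{so}(\varphi_p)$ be the linear span of the values at $p$ of all nilpotent skew matrices over $R$.

If $N,N'$ are such matrices, then so is $e^{tN}N'e^{-tN}$ for every $t\in\mathbb C$. Differentiating at $t=0$ shows that $\mathfrak n$ is a Lie subalgebra.

By Panin's theorem there is $e\in R^{n+1}$ with $\varphi(e)=0$ and $e(p)\ne0$. Choose $e''$ with $b(e,e'')=1$, and set $e'=e''-\frac12\varphi(e'')e$. Then $\varphi(e')=0$ and $b(e,e')=1$. Hence
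$$
R^{n+1}=Re\oplus Re'\oplus P,
$$
where the orthogonal complement $P$ of $e,e'$ is nondegenerate of rank $n-1>0$.

For $u\in P$, the endomorphism $e\wedge u$ has image in $Re+Ru$, sends $u$ to $-\varphi(u)e$, and kills $e$. So it is nilpotent, and the same holds for $e'\wedge u$. (Their exponentials are the classical Eichler transformations.) By (3.1),
$$
[e\wedge u,\ e'\wedge u']=u\wedge u'-b(u,u')\,e'\wedge e,\qquad u,u'\in P.
$$
Taking $u=u'$ with $\varphi(u)(p)\ne0$ shows that $\mathfrak n$ contains the value of $e'\wedge e$. It then contains the values of all $u\wedge u'$. Thus $\mathfrak n=\mathfrak{so}(\varphi_p)$.

Choose finitely many nilpotent skew matrices over $R$ whose values at $p$ span. Multiply them by a common denominator which does not vanish at $p$. They remain nilpotent and skew, their entries now lie in $\mathbb C[X]$, and their values span on a Zariski neighborhood of $p$. Finitely many such neighborhoods cover $X$. ♠

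**3.2 Proposition.** *If $\varphi_f$ is isotropic over $\mathbb C(X)$, then $f$ admits a dominating spray and has HAP.*

*Proof.* Consider the affine manifold
$$
Z=\{(p,g,w)\in X\times SL_n\times\mathbb C^{n+1}:\ \varphi_p(w)=1\},
$$
its projection $h\colon Z\to X$, and the regular map
$$
\pi\colon Z\to Y_n,\qquad\pi\big(p,g,(\xi_0,\xi)\big)=\big((g^{-1})^\top A(p)g^{-1},\ \xi_0,\ g\xi\big).
$$
The group $SL_n$ acts transitively on $S_n$. For fixed $p$ and $g$, the map $\pi$ sends the quadric $\{\varphi_p=1\}$ isomorphically onto a fiber of $Y_n\to S_n$. Hence $\pi$ is a submersion on each fiber of $h$. The regular section $z_0(p)=(p,I,(x(p),v(p)))$ satisfies $\pi\circ z_0=f$.

Let $M_1,\dots,M_l$ be nilpotent matrices spanning $\mathfrak{sl}_n$, and let $N_1,\dots,N_k$ be given by Lemma 3.1. Each of these defines a one-parameter algebraic spray along the fibers of $h$. Their composition is
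$$
\sigma\big((p,g,w),(\alpha,\beta)\big)=\big(p,\ e^{\alpha_1M_1}\cdots e^{\alpha_lM_l}g,\ e^{\beta_1N_1(p)}\cdots e^{\beta_kN_k(p)}w\big).
$$
This map is regular because all the matrices are nilpotent. If $\varphi_p(w)=1$ and $u\perp w$, then $(w\wedge u)(w)=u$. So the vectors $N_j(p)w$ span the tangent space of the quadric at $w$, and $\sigma$ satisfies the hypotheses of Lemma 2.2. It follows that $(p,\zeta)\mapsto\pi(\sigma(z_0(p),\zeta))$ is a dominating spray over $f$.

Now let $f_t=(A_t,x_t,v_t)$ be a homotopy as in Definition 2. We lift it to $Z$. Choose $0=t_0<\dots<t_r=1$ such that $A_t^{-1}A_{t_j}$ is close to $I$ on a fixed neighborhood of $K$ for $t\in[t_j,t_{j+1}]$. Let $H_t$ be the square root of this matrix given by the binomial series. Then $\det H_t=1$ and $H_t^\top A_t=A_tH_t$, so
$$
H_t^\top A_tH_t=A_tH_t^2=A_{t_j}.
$$
Define $g_0=I$ and $g_t=H_tg_{t_j}$ for $t\in[t_j,t_{j+1}]$. Then $g_t^\top A_tg_t=A$ for all $t$. Therefore
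$$
z_t(p)=\big(p,\ g_t(p),\ (x_t(p),\,g_t(p)^{-1}v_t(p))\big)
$$
is a homotopy of holomorphic sections of $h$ near $K$ which starts at $z_0$ and satisfies $\pi\circ z_t=f_t$. Apply Lemma 2.2 and compose with $\pi$. ♠

## 4. Rigidity of anisotropic forms.

The next lemma is the anisotropic case of Harder's theorem (see [Kn]), with its classical proof by Hermite reduction. A form over a ring is *unimodular* if its determinant is a unit.

**4.1 Lemma.** *Let $k$ be a field of characteristic zero. Let $\varphi$ be a unimodular quadratic form on a free $k[t]$-module $L$ of finite rank, with bilinear form $b$. Then $\varphi$ is anisotropic over $k(t)$ if and only if its value at $t=0$ is anisotropic over $k$. In that case, $\varphi(w)=\varphi(w')=1$ implies $b(w,w')\in k$ for $w,w'\in L$.*

*Proof.* A nontrivial zero over $k(t)$ can be scaled to a primitive vector of $L$, and this gives a nontrivial zero at $t=0$. Assume from now on that $\varphi$ is anisotropic over $k(t)$.

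Let $\Lambda$ be any free $k[t]$-module of rank $r\ge1$ with an anisotropic $k(t)$-valued form $\varphi$. The values of $\varphi$ have a common denominator, so
$$
\mu(\Lambda)=\min\{\deg\varphi(w):0\ne w\in\Lambda\}
$$
exists. We claim that
$$
r\,\mu(\Lambda)\le\deg\det\Lambda.\tag{4.1}
$$
This is clear for $r=1$. For $r>1$, choose $e\in\Lambda$ attaining the minimum. It is primitive. The orthogonal projection $\Lambda'$ of $\Lambda$ to $e^\perp$ is free of rank $r-1$, and $\det\Lambda=\varphi(e)\det\Lambda'$.

Every nonzero $w'\in\Lambda'$ is the projection of a vector $w=w'+\lambda e\in\Lambda$ with $\lambda\in k(t)$. Subtracting a polynomial multiple of $e$, we may assume $\deg\lambda<0$. Then
$$
\deg\big(\lambda^2\varphi(e)\big)<\mu(\Lambda)\le\deg\varphi(w).
$$
Since $\varphi(w')=\varphi(w)-\lambda^2\varphi(e)$, we get $\deg\varphi(w')\ge\mu(\Lambda)$. Thus $\mu(\Lambda')\ge\mu(\Lambda)$, and (4.1) follows by induction.

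Applied to $L$, (4.1) gives a vector $e$ with $\varphi(e)\in k^*$. It splits off orthogonally, and its complement is again unimodular. By induction $L$ has an orthogonal basis $e_i$ with $a_i=\varphi(e_i)\in k^*$. The form $\sum a_i\xi_i^2$ is the value of $\varphi$ at $t=0$, and it is anisotropic over $k$ since it is so over $k(t)$.

For $w=\sum p_ie_i\ne0$ it follows that $\deg\varphi(w)=2\max\deg p_i$. So all vectors with $\varphi(w)=1$ have constant coordinates in this basis, which proves the last claim. ♠

**4.2 Corollary.** *If $\varphi_f$ is anisotropic over $\mathbb C(X)$, then $x(F(p,\zeta))=x(f(p))$ for every spray $F\colon X\times\mathbb C^m\to Y_n$ over $f$ and all $p,\zeta$.*

*Proof.* By restricting to lines through $0\in\mathbb C^m$ we may assume $m=1$. Put $k=\mathbb C(X)$ and write $F=(A(t),x(t),v(t))$, with entries in $k[t]$. The form $\varphi_F$ is unimodular over $k[t]$ and equals $\varphi_f$ at $t=0$. It takes the value $1$ on both $w=(x(t),v(t))$ and $w'=(1,0)$. By Lemma 4.1, $x(t)=b(w,w')\in k$. ♠

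We need a supply of anisotropic forms. Let $\omega\in\mathbb R^r$ have coordinates which are linearly independent over $\mathbb Q$. For a nonzero Laurent polynomial in $z_1,\dots,z_r$, let $\nu_\omega$ be the least value of $\omega\cdot\alpha$ over the monomials $z^\alpha$ occurring in it. This extends to a valuation of $\mathbb C(z_1,\dots,z_r)$.

**4.3 Lemma.** *If $\alpha_0,\dots,\alpha_n\in\mathbb Z^r$ are distinct modulo $2$, then the form $\varphi(c)=\sum z^{\alpha_i}c_i^2$ is anisotropic over $\mathbb C(z_1,\dots,z_r)$, and*
$$
2\nu_\omega(b(c,c'))\ge\nu_\omega(\varphi(c))+\nu_\omega(\varphi(c')).\tag{4.2}
$$

*Proof.* The nonzero terms $z^{\alpha_i}c_i^2$ have distinct valuations, so $\nu_\omega(\varphi(c))=\min_i\nu_\omega(z^{\alpha_i}c_i^2)$. Both claims follow. ♠

## 5. Proof of Theorems 1.1 and 1.2.

*Proof of Theorem 1.2.* Proposition 3.2 shows that (c) implies (a) and (b). Suppose that (c) fails, and fix $p\in X$.

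By Corollary 4.2, the function $x$ is constant on the image of $F(p,\cdot)$ for every spray $F$ over $f$. Since $x$ is nonconstant on the connected manifold $Y_n$, this image has no interior. So (a) fails.

Choose a path $c\colon[0,1]\to Y_n$ with $c(0)=f(p)$ and $x(c(1))\ne x(c(0))$. Let $\rho$ be a holomorphic retraction onto $Y_n$ from a neighborhood in the ambient affine space. Then
$$
f_t=\rho\big(f-f(p)+c(t)\big)
$$
is a homotopy of holomorphic maps near $K=\{p\}$ with $f_0=f$ and $f_t(p)=c(t)$. By Corollary 4.2 it cannot be approximated by sprays over $f$. So (b) fails. ♠

*Proof of Theorem 1.1.* The projection $Y_n\to S_n=SL_n/SO_n$ is a fiber bundle whose fiber is a smooth affine quadric, homotopy equivalent to the $n$-sphere. The base and the fiber are smooth, connected and simply connected, and hence so is $Y_n$.

The equation $\det A=1$ is linear in $a_{11}$, so $S_n$ is rational. The generic fiber of $Y_n\to S_n$ is a smooth quadric with the rational point $(x,v)=(1,0)$. Hence $Y_n$ is rational.

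For constant vectors $a,c\in\mathbb C^{n+1}$, form $a\wedge c$ with respect to $\xi_0^2+\xi^\top A\xi$. Then $(A,w)\mapsto(A,e^{t\,a\wedge c}w)$ is a holomorphic flow on $Y_n$. These flows, together with the one-parameter subgroups of $SL_n$, span all tangent spaces, and finitely many of them suffice. Their composition is a dominating holomorphic spray, so $Y_n$ is holomorphically elliptic.

*Part (ii).* By Theorem 1.2 we must show that $\varphi_f$ is isotropic. If $\dim X=d$, the Tsen–Lang theorem [L] says that every quadratic form in more than $2^d$ variables over $\mathbb C(X)$ is isotropic. This applies when $2^d\le n$.

If $X=\mathbb C^m$, let $\varphi^{(j)}$ be obtained from $\varphi_f$ by setting $z_{j+1}=\dots=z_m=0$. The constant form $\varphi^{(0)}$ is isotropic over $\mathbb C$. Lemma 4.1, with $k=\mathbb C(z_1,\dots,z_{j-1})$ and $t=z_j$, shows inductively that $\varphi^{(j)}$ is isotropic over $\mathbb C(z_1,\dots,z_j)$. Take $j=m$.

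*Part (i).* Let $g$ be a holomorphic map to $Y_n$ from a convex neighborhood of a compact convex set $K\subset\mathbb C^m$, and fix $a\in K$. The homotopy $g_t(z)=g(a+t(z-a))$ starts at a constant map, which has HAP by (ii). If $F$ approximates this homotopy, then the regular map $F(\cdot,1)$ approximates $g$ on $K$.

*Part (iii).* Suppose that $\alpha_1,\dots,\alpha_n\in\mathbb Z^r$ have sum zero and that $0,\alpha_1,\dots,\alpha_n$ are distinct modulo $2$. Consider
$$
f\colon(\mathbb C^*)^r\to Y_n,\qquad f(z)=\big(\operatorname{diag}(z^{\alpha_1},\dots,z^{\alpha_n}),\,1,\,0\big).
$$
Its form is anisotropic by Lemma 4.3. By Theorem 1.2, $f$ admits no dominating spray and does not have HAP. By Lemma 2.1, $Y_n$ is then not algebraically subelliptic.

For any $n\ge3$ we may take $r=n-1$, with the standard basis vectors and the negative of their sum. For $n=2^{d+1}-1$ take $r=d+1\ge2$ and representatives of all nonzero classes in $(\mathbb Z/2)^r$. Their sum is even, and we make it zero by changing one representative. ♠

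*Proof of Proposition 1.3.* The principal $SO_3$-bundle $SL_3\to S_3$ and the double cover $SL_2\to SO_3$ define a class
$$
\gamma\in H^2_{\text{ét}}(S_3,\mathbb Z/2)=H^2(S_3(\mathbb C),\mathbb Z/2).
$$
For a regular map $A\colon T\to S_3$, the image of $A^*\gamma$ in the Brauer group of $\mathbb C(T)$ is the class of the even Clifford algebra of $A$. Since $\det A=1$, this quaternion algebra has norm form $\xi_0^2+\xi^\top A\xi$.

Let $g=(A,x,v)\colon T\to Y_3$ be regular and homotopic to $f_0$. By the comparison of étale and singular cohomology, $g$ and $f_0$ give the same class in $H^2_{\text{ét}}(T,\mathbb Z/2)$. Their quaternion algebras over $\mathbb C(T)$ are therefore isomorphic. Hence $\varphi_g$ is isometric over $\mathbb C(T)$ to $\varphi_{f_0}$, which is a form as in Lemma 4.3.

Apply (4.2) to the vectors $(x,v)$ and $(1,0)$, on which $\varphi_g=1$. We get $\nu_\omega(x)\ge0$ for every admissible $\omega$. If the Laurent polynomial $x$ contained a monomial $z^\alpha$ with $\alpha\ne0$, any admissible $\omega$ with $\omega\cdot\alpha<0$ would contradict this. So $x$ is constant.

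The torus $\{|z_1|=|z_2|=1\}$ is a deformation retract of $T$. A regular map close to $f_1$ on this torus is therefore homotopic to $f_0$, and its $x$-component is constant. It cannot be arbitrarily close to $\cos\sqrt{z_1}$. ♠

## 6. Quotients without sprays.

We use two published results. A smooth quasi-affine variety is *flexible* if each tangent space is spanned by the velocity vectors of algebraic actions of $(\mathbb C,+)$. Finitely many of these actions then form a dominating family of algebraic sprays.

- *Removing a closed subvariety of codimension at least two from a flexible variety of dimension at least two leaves a flexible variety* (Flenner, Kaliman and Zaidenberg [FKZ]).
- *An algebraically subelliptic manifold has aCAP* (Forstnerič [F3]).

Identify $\mathbb C^4$ with the $2\times2$ matrices by means of a quaternion basis $1,\mathbf i,\mathbf j,\mathbf{ij}$. Then $\sum x_i^2$ is the determinant and $Q=SL_2$, which is flexible. The group $G$ becomes the subgroup of $PGL_2$ generated by conjugation by $\mathbf i$ and $\mathbf j$. It acts on the four coordinates by its four distinct characters.

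The following lemma is a special case of the fixed point method of Reichstein, Youssin, Kollár and Szabó [RY].

**6.1 Lemma.** *Let $G$ act on an algebraic manifold $V$ with a fixed point. If $c\colon V\dashrightarrow\mathbb C^4$ is a nonzero $G$-equivariant rational map, then $\sum c_i^2\ne0$.*

*Proof.* Choose local coordinates at the fixed point which are eigenfunctions of $G$. Assign to a nonzero germ the lexicographically lowest term of its Taylor series. This assignment is multiplicative and $G$-equivariant, so it extends equivariantly to nonzero rational functions.

The lowest monomial of a nonzero $c_i$ therefore transforms by the same character as $c_i$. These monomials are distinct for different $i$, and so are their squares. No cancellation can occur among the lowest terms of the $c_i^2$. ♠

*Proof of Proposition 1.4.* The fixed set of a nontrivial element of $G$ is a conic $\{x_i=x_j=0\}\subset Q$, which has codimension two. So $Q^\circ$ is flexible, hence algebraically subelliptic, and it has aCAP. A holomorphic map from a convex domain to $W$ lifts to the covering $Q^\circ$. Approximating the lift shows that $W$ has aCAP.

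Stereographic projection from the fixed point $(1,0,0,0)$ is an equivariant birational map from $Q$ to $\mathbb C^3$ with a diagonal action of $G$. The quotient of the latter is toric, so $W$ is rational.

Let $F\colon U\times\mathbb C\to W$ be regular with $F(y,0)=y$, and let $\widetilde U\subset Q^\circ$ be the preimage of $U$. Since $\mathbb C$ is contractible, $F$ has a unique continuous lift $\widetilde F\colon\widetilde U\times\mathbb C\to Q^\circ$ with $\widetilde F(q,0)=q$. By uniqueness $\widetilde F$ is $G$-equivariant. It is regular, because it corresponds to a continuous section of a finite étale cover of $\widetilde U\times\mathbb C$.

Thus $\widetilde F$ is a polynomial in $t$ whose coefficients are equivariant regular maps $\widetilde U\to\mathbb C^4$. If its degree were positive, the equation $\sum\widetilde F_i^2=1$ would force the leading coefficient $c$ to satisfy $\sum c_i^2=0$. This contradicts Lemma 6.1 with $V=Q$. ♠

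*Proof of Proposition 1.6.* Let $V=SL_2^{\,r}$, and let $V^\circ\subset V$ be the set of irreducible tuples. The tuples with a common eigenline form a subvariety of dimension $2r+1$, hence of codimension $r-1\ge2$. So $V^\circ$ is flexible and simply connected.

The group $PGL_2$ acts freely on $V^\circ$ by conjugation, with orbits closed in $V$. By Luna's slice theorem [Lu], $V^\circ\to M_r$ is a principal $PGL_2$-bundle over an algebraic manifold. Since $PGL_2$ is connected, $M_r$ is simply connected. By Grauert's theorem [Gr] the pull-back of this bundle to a convex domain is holomorphically trivial. Hence holomorphic maps from convex domains lift to $V^\circ$, and $M_r$ has aCAP.

Let $\mathcal A\to M_r$ be the associated bundle of $2\times2$ matrices, with the nondegenerate quadratic form $\det$. Each element $\gamma$ of the free group defines a section $a_\gamma$ of $\mathcal A$, and
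$$
\det a_\gamma=1,\qquad 2b(a_\gamma,a_1)=\operatorname{tr}a_\gamma.
$$
Put $k=\mathbb C(M_r)$. The generic fiber of $\mathcal A$ is the $k$-vector space of $PGL_2$-equivariant rational maps $V\dashrightarrow\mathbb C^4$. The subgroup $G$ fixes $(I,\dots,I)\in V$. By Lemma 6.1, $\det$ is anisotropic on this space.

Now let $F\colon U\times\mathbb C\to M_r$ be regular with $F(y,0)=y$. Over the generic point of $U$, the bundle $F^*\mathcal A$ is a free $k[t]$-module with a unimodular form which is anisotropic at $t=0$. By Lemma 4.1, $(\operatorname{tr}a_\gamma)\circ F$ is independent of $t$ for every $\gamma$. An irreducible representation is determined up to conjugacy by its character, so $F$ is independent of $t$. ♠

## Appendix: Remarks on the compact case.

1. The forms in Lemma 4.3 remain anisotropic over iterated Laurent series fields, so our obstruction is already visible over such fields. This cannot happen for a rationally connected projective manifold. Over those fields each of its rational points lies on a very free rational curve, by Kollár's theorem [Ko]. Our method therefore does not decide whether aCAP implies algebraic subellipticity for projective manifolds. For the same reason it does not decide Gromov's question whether unirational projective manifolds are algebraically elliptic, which is still open (see [KM]).

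2. We do not know whether a smooth algebraic surface with aCAP must be algebraically subelliptic.
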